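\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\newcommand{\thin}{\operatorname{thin}_R}

\title[Injectivity radii by counting tetrahedra]{Injectivity radii of hyperbolic homology spheres\\ by counting tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brock and Dunfield constructed closed hyperbolic 3-manifolds with any prescribed first homology whose injectivity radius is large outside a set of small relative volume. We give a short proof of their theorem, in which a volume count replaces the analysis of limits of Kleinian surface groups. Changing a bounded number of tetrahedra in a large cover of the figure-eight knot complement suffices to control the homology. The change cannot decrease the volume, and this forces almost all the tetrahedra to remain almost regular.
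\end{abstract}

\maketitle

\section{Introduction}

The homology of a closed hyperbolic 3-manifold says little about its geometry near a typical point. Brock and Dunfield \cite{BD} showed that even a manifold with the homology of $S^3$ can look like $\HH^3$, on any given scale, at nearly all of its points. Here we give a simpler proof of this fact. For a point $x$ of a hyperbolic manifold $M$, let $\inj_x(M)$ be half the length of the shortest essential loop based at $x$, and put
\[
\thin M=\{x\in M : \inj_x(M)\le R\}.
\]
An \emph{integer homology 3-sphere} is a closed 3-manifold with $H_1(M;\Z)=0$.

\begin{theorem}[Brock--Dunfield]\label{thm:ihs}
For all $R,\epsilon>0$, some hyperbolic integer homology 3-sphere $M$ satisfies $\vol(\thin M)<\epsilon\vol(M)$.
\end{theorem}

\noindent
We prove the general form of their result, in which $H_1(M;\Z)$ is any finitely generated abelian group (Theorem~\ref{thm:full}). Before sketching the argument, we recall the context and the earlier proofs.

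\subsection{Cooper's question and Benjamini--Schramm convergence}

Cooper asked whether hyperbolic rational homology spheres can have large injectivity radius at every point. They can, by \cite{CD,BE}. To our knowledge the question for integer homology spheres is still open, and Theorem~\ref{thm:ihs} is its almost-everywhere version. In the language of \cite{ABB}, the theorem gives integer homology spheres which Benjamini--Schramm converge to $\HH^3$. Brock and Dunfield deduced that such convergence does not force the normalized analytic torsion to converge to the $L^2$-torsion of $\HH^3$.

\subsection{Earlier proofs}

The examples of \cite{BD} contain long product regions whose geometry is shown to approach that of a fibered manifold. That step uses the strong convergence theorems of Thurston and McMullen for iterated quasi-Fuchsian groups \cite{McM}, the Drilling Theorem of Brock and Bromberg \cite{BB}, and Minsky's Bounded Geometry Theorem \cite{Min}. Kent and Purcell \cite{KP} adapted the argument to knot complements in $S^3$. Surgery on their knots gives a second proof of Theorem~\ref{thm:ihs}, which rests on the same analysis. We use none of these three theorems, and no result of \cite{BD} or \cite{KP}.

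We do keep the overall plan of \cite{BD}: pass to a deep cover of a fibered manifold, lengthen it, alter it in a bounded region, and finish with long Dehn fillings. Punctured fibers and the theorems of Myers \cite{Myers} appear in this setting in \cite{KP}. The principle that an efficient cycle consists mostly of nearly regular simplices comes from the Gromov--Thurston proof of Mostow rigidity \cite[Chapter~6]{Th}. Francaviglia, Frigerio and Martelli \cite{FFM} count nearly regular simplices and their overlaps, and also use covers of the figure-eight knot complement, in their study of stable complexity. What seems to be new here is the use of such a count to bound the thin part (Theorem~\ref{thm:count}).

\subsection{Proof sketch}

Let $v_3$ be the volume of a regular ideal tetrahedron, which is the largest volume of any geodesic tetrahedron in $\HH^3$. Take a deep finite cover $N$ of the figure-eight knot complement. It is made of regular ideal tetrahedra, and it fibers over the circle. Let $N_n$ be its $n$-fold cyclic cover. The homology of $N_n$ is carried by the cusps and a single fiber. So we can bring it under control by altering $N_n$ near one fiber, in a way that does not depend on $n$. The result is a cusped hyperbolic manifold $X_n$ with long Dehn fillings of the desired homology.

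It remains to understand the hyperbolic metric of $X_n$. Only boundedly many tetrahedra were changed, and $\vol(X_n)\ge\vol(N_n)$. Thus $X_n$ has a triangulation with $t$ tetrahedra, where $v_3t-\vol(X_n)$ is bounded. Straighten these tetrahedra in the metric of $X_n$. They cover $X_n$ and each has volume at most $v_3$. Hence all but boundedly many are nearly regular, and they overlap in a set of bounded volume. Near a typical point they therefore reproduce a large piece of the regular tiling of $\HH^3$, and a short loop at such a point would force an overlap.

\subsection{Outline of the rest of the paper}

Section~\ref{sec:main} builds the manifolds $X_n$ and deduces the theorem from Lemma~\ref{lem:main}, which says that their thin parts are small. Section~\ref{sec:lemma} proves that lemma.

\section{Proof of the main theorem}\label{sec:main}

We will prove:

\begin{theorem}[{\cite[Theorem 2.1]{BD}}]\label{thm:full}
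Let $R,\epsilon>0$, and let $A$ be a finitely generated abelian group. Then there is a closed hyperbolic 3-manifold $M$ with
\[
H_1(M;\Z)\cong A \qquad\text{and}\qquad \vol(\thin M)<\epsilon\vol(M).
\]
\end{theorem}

All 3-manifolds are connected and oriented, and \emph{hyperbolic} means complete and of finite volume. We identify a compact manifold bounded by tori with its interior. Homology has integer coefficients unless stated otherwise.

We quote four standard results. A compact 3-manifold with nonempty boundary is \emph{excellent} if it is irreducible, has incompressible boundary, is not a ball, and every properly embedded incompressible annulus or torus in it is boundary parallel.

\begin{itemize}
\item[(M)] \emph{Myers' theorems} \cite[Theorem 1.1 and Lemma 2.1]{Myers}. In a compact 3-manifold with no boundary spheres, every knot is homotopic to one with excellent exterior. Also, suppose that splitting a compact 3-manifold $X$ along a proper two-sided connected surface $S$ with $\chi(S)<0$ gives an excellent manifold $E$. If the two copies of $S$ and the closure of their complement in $\partial E$ are incompressible in $E$, then $X$ is excellent.
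\item[(H)] \emph{Hyperbolization of Haken manifolds} \cite{ThB}. An excellent manifold bounded by tori is hyperbolic.
\item[(V)] \emph{Simplicial volume} \cite{Gro}, \cite[\S 6.5]{Th}; see also \cite{FM}. For compact 3-manifolds bounded by tori, the relative simplicial volume $\|\cdot\|$ does not increase under Dehn filling or under degree-one maps of pairs. If $X$ is hyperbolic then $\vol(X)=v_3\|X\|$.
\item[(D)] \emph{Hyperbolic Dehn filling} \cite{Th}, \cite[Chapter E]{BP}. Let $s_1,s_2,\dots$ be distinct slopes on one cusp of a hyperbolic manifold $X$. The fillings $X(s_k)$ are hyperbolic for large $k$, they converge geometrically to $X$, and their volumes converge to $\vol(X)$.
\end{itemize}

A \emph{triangulation} of a cusped manifold $X$ is a decomposition of its end compactification $\widehat X$ into finitely many tetrahedra, with faces glued affinely in pairs, in which the added points are vertices. These vertices are called \emph{ideal}, as is a tetrahedron with four ideal vertices. Other vertices are allowed.

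Fix $R$, $\epsilon$ and $A$ from now on. Tile $\HH^3$ by regular ideal tetrahedra and choose a tile $\tau_0$. Choose
\begin{itemize}
\item a compact set $K$ in the interior of $\tau_0$ with $\vol(K)>(1-\epsilon/2)v_3$, and
\item an open ball $B\subset \HH^3$ containing the closed $2R$-neighborhood $K^+$ of $K$.
\end{itemize}
The \emph{patch} is the set of tiles that meet $B$. It is finite, say with $u$ elements.

Call a tetrahedron $\Delta$ of a triangulated manifold \emph{standard} if it is the center of a combinatorial copy of the patch. Precisely, there are distinct ideal tetrahedra $\Delta_\tau$, one for each tile $\tau$ of the patch, with $\Delta_{\tau_0}=\Delta$. These come with orientation-preserving simplicial identifications $\tau\cong\Delta_\tau$, and whenever two tiles share a face, the corresponding tetrahedra are glued in the same way. We fix one such copy and call it the patch of $\Delta$. Each of its members is reached from $\Delta$ by crossing fewer than $u$ faces, so
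\begin{equation}\label{eq:patches}
\text{each tetrahedron lies in the patches of at most $4^u$ standard tetrahedra.}
\end{equation}
Our starting point is a fibered manifold built from standard tetrahedra.

\begin{lemma}\label{lem:cover}
There is a hyperbolic manifold $N$, triangulated by regular ideal tetrahedra, such that:
\begin{enumerate}
\item in every finite cover of $N$, all tetrahedra are standard;
\item $N$ is the mapping torus of a homeomorphism $f$ of a compact connected surface $S$ with $\chi(S)<0$, and $f$ preserves some component of $\partial S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The figure-eight knot complement is $\HH^3/\Gamma_0$, where $\Gamma_0$ preserves the tiling and acts freely on the tiles with two orbits \cite{Th}. Use orientation-preserving symmetries of the tiling to center a copy of the patch at one tile from each orbit. Only finitely many nontrivial elements of $\Gamma_0$ carry a tile of one of these copies to another tile of the same copy. By residual finiteness, some finite-index normal subgroup $\Gamma$ contains none of them. By normality, no two tiles in any $\Gamma_0$-translate of either copy are $\Gamma$-equivalent. So $\HH^3/\Gamma$ satisfies (1).

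The figure-eight knot complement fibers over the circle with fiber a punctured torus. Hence $\HH^3/\Gamma$ also fibers, with a connected fiber of negative Euler characteristic. Replacing the monodromy by a power gives (2) and preserves (1).
\end{proof}

\subsection{Main construction}

Let $N_n$ be the mapping torus of $f^n$. It is an $n$-fold cyclic cover of $N$, and a quotient of the infinite cyclic cover $\widetilde N=S\times\R$. Choose:
\begin{itemize}
\item a link $J$ in the interior of $S\times[0,1]$ whose components generate $H_1(S)$;
\item a connected sum $Y$ of $S^3$, lens spaces and copies of $S^2\times S^1$, with $H_1(Y)\cong A$.
\end{itemize}
Let $V$ be the connected sum of $Y$ with the exterior of $J$ in $S\times[0,1]$. By (M), there is a null-homotopic knot $\kappa\subset V$ whose exterior $E$ is excellent. None of these choices depends on $n$.

Define $X_n$ by replacing the region $S\times[0,1]$ of $N_n$ with $E$. Thus $X_n$ is the exterior of the link $J\cup\kappa$ in $N_n\# Y$. The examples for Theorem~\ref{thm:full} will be Dehn fillings of $X_n$.

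\begin{lemma}\label{lem:X}
Each $X_n$ is hyperbolic, and $\vol(X_n)\ge\vol(N_n)$. There is a constant $C$ such that, for all large $n$, a triangulation of $X_n$ is obtained from that of $N_n$ by replacing at most $C$ tetrahedra with at most $C$ others.
\end{lemma}

\begin{proof}
Splitting $X_n$ along $S\times\{0\}$ gives a copy of $E$. The two copies of $S$ and the annuli $\partial S\times[0,1]$ are $\pi_1$-injective in $\partial E$, and $\partial E$ is incompressible. So $X_n$ is excellent by (M) and hyperbolic by (H).

The manifold $N_n\#Y$ is a Dehn filling of $X_n$, and collapsing $Y$ gives a degree-one map from it to $N_n$. By (V),
\[
\vol(X_n)=v_3\|X_n\|\ge v_3\|N_n\#Y\|\ge v_3\|N_n\|=\vol(N_n).
\]

For the triangulation, work first in $\widetilde N$, where every edge lies in at most six tetrahedra. Form the connected sum with $Y$ inside one tetrahedron, and retriangulate its interior. Subdivide so that a closed tubular neighborhood of $J\cup\kappa$ is a subcomplex. This need only affect the finitely many tetrahedra meeting that neighborhood, and those sharing an edge with them. Then replace each solid torus by the cone on its boundary, whose apex is a new ideal vertex. Altogether only finitely many tetrahedra of $\widetilde N$ have been altered. For large $n$ their union embeds in $N_n$, and the same alteration there produces $X_n$.
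\end{proof}

Next we control the homology. Let $X$ be a compact 3-manifold whose boundary is a possibly empty union of tori. Say that $X$ has \emph{type $A$} if $H_1(X)=G\oplus A'$, where $G$ is the image of $H_1(\partial X)$ and $A'\cong A$. For closed $X$, this just says $H_1(X)\cong A$.

\begin{lemma}\label{lem:hom}
Each $X_n$ has type $A$. If $X$ has type $A$ and $T$ is a component of $\partial X$, then $X(s)$ has type $A$ for infinitely many slopes $s$ on $T$.
\end{lemma}

\begin{proof}
The group $H_1(N_n)$ is generated by the components of $J$ together with any loop that crosses the fiber once. By Lemma~\ref{lem:cover}(2), there is such a loop in $\partial N_n$. Let $Z$ be the exterior of $J$ in $N_n$. Since $H_1(N_n)$ is the quotient of $H_1(Z)$ by the meridians of $J$, the boundary of $Z$ generates $H_1(Z)$. Now $\kappa$ is null-homologous in $Z\#Y$, so
\[
H_1(X_n)\cong\Z\oplus H_1(Z)\oplus H_1(Y),
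\]
where the first coordinate is intersection number with a Seifert surface for $\kappa$. The image of $H_1(\partial X_n)$ is $\Z\oplus H_1(Z)$, which proves the first claim.

For the second, write $H_1(X)=G\oplus A'$ as above. Let $Q$ be the quotient of $G$ by the image of $H_1(\partial X\setminus T)$. Then $H_1(X)$ maps onto $Q$, and so does $H_1(T)$. We claim that $Q$ is cyclic, by the usual ``half lives, half dies'' argument. Otherwise $Q$ maps onto $\F_p^2$ for some prime $p$. This gives classes $a,b\in H^1(X;\F_p)$ that restrict to a basis of $H^1(T;\F_p)$ and vanish on the other boundary tori. Then $a\smile b$ is nonzero on $[\partial X]$, although $[\partial X]=0$ in $H_2(X)$, a contradiction.

By Smith normal form, $H_1(T)$ therefore has a basis $\mu,\lambda$ in which $\mu$ maps to a generator of $Q$ and $\lambda$ maps to zero. Every slope $s=\mu+k\lambda$ generates $Q$. So in $H_1(X(s))=(G/\langle s\rangle)\oplus A'$, the first summand is the image of the remaining boundary.
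\end{proof}

The geometric content of the theorem is the next lemma, which is proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:main}
For all large $n$ we have $\vol(\thin X_n)<\epsilon\vol(X_n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Suppose $X$ is a cusped hyperbolic manifold of type $A$ with $\vol(\thin X)<\epsilon\vol(X)$. Then $\inj>R$ on some compact subset of $X$ of volume greater than $(1-\epsilon)\vol(X)$. Under geometric convergence, the injectivity radius and the volume form converge uniformly on compact sets. So by (D), all but finitely many fillings of a given cusp are hyperbolic and satisfy the same strict inequality for the thin part. By Lemma~\ref{lem:hom}, one of these fillings has type $A$.

By Lemmas~\ref{lem:X}, \ref{lem:hom} and~\ref{lem:main}, we may start with $X=X_n$ for large $n$. Filling the cusps one at a time gives the required closed manifold.
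\end{proof}

\section{Proof of the main lemma}\label{sec:lemma}

Throughout this section $X$ is a triangulated cusped hyperbolic manifold, and $\pi\colon\HH^3\to X$ is its orientation-preserving universal cover. We first recall how to straighten the triangulation, and then examine a single patch.

\subsection{Straightening}

Lift a tetrahedron $\Delta$ of $X$ to $\HH^3$. Its ideal vertices become parabolic fixed points on the sphere at infinity. Let $\Delta^*\subset\HH^3$ be the convex hull of the four lifted vertices, which may be degenerate. Let $v(\Delta)$ be the volume of $\Delta^*$, with a minus sign if straightening reverses orientation. Finally, for $x\in X$ put
\[
m(x)=\sum_\Delta\#\{y\in\Delta^*:\pi(y)=x\}.
\]
Neither $v$ nor $m$ depends on the chosen lifts.

We need two classical facts about $v$; see \cite{Mil} or \cite[Chapter 7]{Th}. First, $|v(\Delta)|\le v_3$. Second, the signed volume of an ideal tetrahedron is a continuous function on the Riemann sphere of the cross-ratio of its vertices, and it equals $v_3$ only for the positively oriented regular tetrahedron. By compactness, if $v(\Delta)$ is near $v_3$ then the cross-ratio is near that of this tetrahedron.

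The next fact is also standard; compare \cite{Fra} and \cite{FFM}. We include the proof because we allow both kinds of vertices.

\begin{proposition}\label{prop:str}
We have $\sum_\Delta v(\Delta)=\vol(X)$, and $m\ge1$ almost everywhere.
\end{proposition}

\begin{proof}
In the hyperboloid model, represent the lifted vertices equivariantly by future-pointing vectors: unit vectors for finite vertices and null vectors for ideal ones. This is possible because a parabolic isometry fixes each null vector over its fixed point. Extend linearly over the lifted tetrahedra and projectivize. This carries each lifted tetrahedron onto its straightening, and descends to a map $\sigma\colon\widehat X\to\widehat X$. Linear interpolation in the same model gives a homotopy from the identity to $\sigma$.

The map and the homotopy are continuous at points sent to cusps, for two reasons. Horoballs are convex. And if $w$ is null, then as $r\downarrow0$ the point represented by $w+rw'$ enters every horoball at $w$ (or equals its center), uniformly for bounded $w'$ in the closed future cone.

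So $\sigma$ has degree one. Outside the null set formed by the images of the faces and of the degenerate tetrahedra, each $x\in X$ has $m(x)$ preimages, and their signs sum to $1$. Thus $m(x)\ge1$, and integrating the signed count over $X$ gives the formula.
\end{proof}

\subsection{Nearly regular patches}

In a nearly regular patch, a short loop forces the straightened tetrahedra to overlap.

\begin{lemma}\label{lem:patch}
There is $\delta>0$, depending only on $K$, $B$ and $R$, with the following property. Let $\Delta$ be a standard tetrahedron of $X$, and suppose that $v>v_3-\delta$ for every tetrahedron in its patch. Then $\Delta^*$ contains an isometric copy $K_\Delta$ of $K$ such that $m\ge2$ on $\pi(K_\Delta)\cap\thin X$.
\end{lemma}

\begin{proof}
We use the Klein model, in which geodesic tetrahedra are Euclidean ones. Choose $\eta>0$ so that $B$ contains the closed Euclidean $\eta$-ball about each point of $K^+$, and so that $K$ stays inside $\tau_0$ whenever the vertices of $\tau_0$ are moved by less than $\eta$.

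The identifications $\tau\cong\Delta_\tau$ define a map $B\to X$, which we lift to the universal cover. As $\tau\cap B$ is convex, this selects a lift of each $\Delta_\tau$. Let $\tau^*$ be the straightening of that lift, and let $g_\tau\colon\tau\to\tau^*$ be the affine map matching the vertices. If two tiles share a face or edge meeting $B$, then so do the corresponding lifts. Hence the $g_\tau$ fit together to give a continuous map $g$ on $B$.

When $\delta$ is small, each $\tau^*$ has cross-ratio close to that of $\tau$. Normalize by an orientation-preserving isometry so that $g_{\tau_0}$ fixes three vertices of $\tau_0$. The fourth vertex of an ideal tetrahedron depends continuously on the other three and the cross-ratio. Every tile of the finite patch is reached from $\tau_0$ by crossing faces that meet $B$. So for small enough $\delta$, each $g_\tau$ moves the vertices of $\tau$, and hence all its points, a Euclidean distance less than $\eta$.

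It follows that $K\subset\tau_0^*=\Delta^*$, and we take $K_\Delta=K$. It also follows that
\[
K^+\subset g(B)\subset\bigcup_\tau\tau^*.
\]
Indeed, for $z\in K^+$ the map $x\mapsto x+z-g(x)$ sends the closed $\eta$-ball about $z$ into itself. By Brouwer's theorem it has a fixed point $x$, and then $g(x)=z$.

Now let $y\in K$ with $\pi(y)\in\thin X$. Some deck transformation $\gamma\ne1$ moves $y$ by at most $2R$. Then $\gamma y\in K^+$, so $\gamma y\in\tau^*$ for some tile $\tau$ of the patch. If $\tau=\tau_0$, then $y$ and $\gamma y$ are distinct points of $\Delta^*$. If not, then $\Delta_\tau$ and $\Delta$ are distinct tetrahedra of $X$. In both cases $m(\pi(y))\ge2$.
\end{proof}

\subsection{The volume of the thin part}

We can now bound the thin part in terms of the triangulation.

\begin{theorem}\label{thm:count}
There is a constant $c$, depending only on $K$, $B$ and $R$, with the following property. Suppose $X$ has $t$ tetrahedra, of which $b$ are not standard, and put $D=v_3t-\vol(X)$. Then
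\[
\vol(\thin X)\le\frac{\epsilon}{2}\,v_3t+c\,(b+D).
\]
\end{theorem}

This gives the main lemma at once.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Triangulate $X_n$ as in Lemma~\ref{lem:X}. Since $N_n$ consists of $\vol(N_n)/v_3$ tetrahedra,
\[
v_3t\le\vol(N_n)+v_3C\le\vol(X_n)+v_3C,
\]
so $D\le v_3C$. Every tetrahedron of $N_n$ is standard, and it remains so in $X_n$ unless its patch contains an altered tetrahedron. By \eqref{eq:patches}, we have $b\le C+4^uC$. Theorem~\ref{thm:count} now gives
\[
\vol(\thin X_n)\le\frac{\epsilon}{2}\vol(X_n)+C'
\]
with $C'$ independent of $n$. As $\vol(X_n)\ge n\vol(N)\to\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Proposition~\ref{prop:str} gives
\[
\sum_\Delta\big(v_3-v(\Delta)\big)=D
\qquad\text{and}\qquad
\int_X(m-1)=\sum_\Delta|v(\Delta)|-\vol(X)\le D.
\]
The summands on the left and the integrand on the right are nonnegative. Therefore at most $D/\delta$ tetrahedra have $v\le v_3-\delta$, and the set $\{m\ge2\}$ has volume at most $D$.

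Call a tetrahedron \emph{good} if it satisfies the hypotheses of Lemma~\ref{lem:patch}, and \emph{bad} otherwise. By \eqref{eq:patches}, there are at most $b+4^uD/\delta$ bad tetrahedra. Almost every point of $X$ lies in some $\pi(\Delta^*)$. So by Lemma~\ref{lem:patch}, up to a null set,
\[
\thin X\ \subset\ \{m\ge2\}\ \cup\bigcup_{\Delta\text{ bad}}\pi(\Delta^*)\ \cup\bigcup_{\Delta\text{ good}}\pi(\Delta^*\setminus K_\Delta).
\]
Each $\Delta^*$ has volume at most $v_3$, and each $\Delta^*\setminus K_\Delta$ has volume less than $\epsilon v_3/2$. Hence
\[
\vol(\thin X)\le D+v_3\Big(b+\frac{4^uD}{\delta}\Big)+\frac{\epsilon}{2}\,v_3t,
\]
and we may take $c=1+v_3+4^uv_3/\delta$.
\end{proof}

\end{document}
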